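\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\dz}{\partial_z}
\newcommand{\db}{\partial_{\overline z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Invisible coefficients]{Invisible coefficients for second-order elliptic operators in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A planar elliptic operator whose principal part comes from one Riemannian metric is determined, up to gauge, by its Cauchy data. We show that this fails for general smooth elliptic operators with simple characteristics, even when the principal part is known and the whole boundary is measured. We construct a scalar second-order operator for which every polynomial on a prescribed subdomain extends to a smooth potential that leaves the Cauchy data unchanged. We also construct invisible lower order terms for real, positive, self-adjoint systems of two conductivity equations. Nonuniqueness holds for an open set of principal parts.
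\end{abstract}
\maketitle

\section{\bf Introduction}

Throughout, $\Omega$ is a bounded planar domain with smooth boundary and exterior unit normal $\nu$. We write $z=x_1+ix_2$, $\dz=\frac12(\partial_{x_1}-i\partial_{x_2})$ and $\db=\frac12(\partial_{x_1}+i\partial_{x_2})$. The Cauchy data of a scalar or matrix operator $L$ of second order are
$$
\mathcal C(L)=\{(u,\partial_\nu u)|_{\partial\Omega}\ :\ u\in H^2(\Omega),\ Lu=0\}.
$$
For a first-order system, $\mathcal C(L)$ is the set of traces of $H^1$ solutions.

With suitable normalizations on $\partial\Omega$, three operations preserve $\mathcal C(L)$:

\noindent (i) multiplying the unknown by an invertible function or matrix function;

\noindent (ii) multiplying the equation by such a function;

\noindent (iii) changing variables by a diffeomorphism of $\overline\Omega$.

\noindent We call two operators \emph{gauge equivalent} if they are related by these operations, whether or not the normalizations hold.

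Imanuvilov, Uhlmann and Yamamoto \cite{IUY2} proved that there is no other ambiguity for scalar operators with real principal part, under a compatibility condition on the boundary. Data on an arbitrary arc suffice for this. The case of a potential had been settled in \cite{Bu} for full data and in \cite{IUY1} for partial data. There are now uniqueness theorems for rough coefficients \cite{AP,F,H}, for Riemann surfaces \cite{GT}, for systems \cite{AGTU,IY}, and for smooth metrics in higher dimensions \cite{O1}. In all of them the principal part is governed by a single metric. We ask whether ellipticity alone is enough.

The principal symbol of a scalar second-order elliptic operator in the plane is, at each point, the product of the symbols of two vector fields $a\db+b\dz$ with $|a|\ne|b|$. The operator has \emph{simple characteristics} if the two fields are nowhere proportional. It is \emph{properly elliptic} if $|a|>|b|$ for one field and $|a|<|b|$ for the other, as happens for a real principal part. Simple characteristics give unique continuation \cite{Ca}. For a homogeneous operator with constant coefficients they also give injectivity of the linearized inverse problem, because every plane wave is then a product of two exponential solutions. Our first result shows that they do not give uniqueness.

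\begin{theorem}\label{T1}
Let $P_0=(\db-\mu_1\dz)(\db-\mu_2\dz)$, where $\mu_1\neq\mu_2$ are constants with $|\mu_j|<1$. Let $K\subset\Omega$ be the closure of a smooth Jordan domain. There exist a scalar second-order elliptic operator $P$, with smooth coefficients and simple characteristics, and a complex vector space $\mathcal Q\subset C_0^\infty(\Omega)$ such that
$$
\mathcal C(P+q)=\mathcal C(P)=\mathcal C(P_0)\qquad\text{for all }q\in\mathcal Q.
$$
The operator $P$ equals $P_0$ near $\partial\Omega$ and has constant coefficients on $K$. Every polynomial in $x_1,x_2$ is the restriction to $K$ of an element of $\mathcal Q$. The real-valued elements of $\mathcal Q$ form an infinite-dimensional space.
\end{theorem}

{\bf Remark.} If $q\not\equiv0$, then $P+q$ is not gauge equivalent to $P$. Up to a constant factor, we shall have $P=Z_1Z_2$ with commuting, linearly independent vector fields $Z_1,Z_2$. Operations (i)--(iii) preserve the property of being a product of two first-order operators. A factorization of $Z_1Z_2+q$ can be brought to the form $(Z_1+a)(Z_2+b)$ or $(Z_2+b)(Z_1+a)$. Comparing first-order terms gives $a=b=0$, and then $q=0$.

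\begin{corollary}
Let $P$ be as in Theorem \ref{T1}, and let $T\neq0$ be a distribution supported in $K$. Then $\langle T,q\rangle$ takes every complex value on the set of $q\in C_0^\infty(\Omega)$ with $\mathcal C(P+q)=\mathcal C(P)$.
\end{corollary}

\begin{proof}
Since $K$ is the closure of a smooth domain, $\langle T,q\rangle$ depends only on $q|_K$. A nonzero compactly supported distribution cannot annihilate all polynomials.
\end{proof}

The operator $P$ is complex and is not properly elliptic. For systems the same phenomenon occurs with real coefficients and a positive energy. Let $\sigma_1,\sigma_2$ be smooth positive definite symmetric matrices of determinant one, so that $\operatorname{div}\sigma_j\nabla$ is a multiple of a Laplace--Beltrami operator. For a real function $\beta$, let $L_\beta$ be the Euler--Lagrange operator of
\begin{equation}\label{energy}
\int_\Omega\Big(|\nabla u_1-u_2\nabla\beta|^2_{\sigma_1}+|\nabla u_2+u_1\nabla\beta|^2_{\sigma_2}\Big)dx,\qquad |\xi|^2_\sigma=\sigma\xi\cdot\xi .
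\end{equation}
Thus $L_\beta u=0$ means
\begin{align*}
\operatorname{div}\sigma_1(\nabla u_1-u_2\nabla\beta)-\nabla\beta\cdot\sigma_2(\nabla u_2+u_1\nabla\beta)&=0,\\
\operatorname{div}\sigma_2(\nabla u_2+u_1\nabla\beta)+\nabla\beta\cdot\sigma_1(\nabla u_1-u_2\nabla\beta)&=0.
\end{align*}
The principal part is diagonal and independent of $\beta$, and $L_0$ is decoupled.

\begin{theorem}\label{T2}
Let $\sigma_1^0\ne\sigma_2^0$ be constant conductivities of determinant one. There exist smooth conductivities $\sigma_1,\sigma_2$ of determinant one, distinct at every point and equal to $\sigma_1^0,\sigma_2^0$ near $\partial\Omega$, and an infinite-dimensional space of real $\beta\in C_0^\infty(\Omega)$ for which
$$
\mathcal C(L_\beta)=\mathcal C(L_0)=\mathcal C\big(\operatorname{div}\sigma^0_1\nabla\oplus\operatorname{div}\sigma^0_2\nabla\big).
$$
\end{theorem}

{\bf Remark.} If $\sigma_1=\sigma_2$, rotating $(u_1,u_2)$ through the angle $\beta$ turns $L_\beta$ into $L_0$. In Theorem \ref{T2}, however, $L_\beta$ is not gauge equivalent to $L_0$ unless $\beta\equiv 0$. Indeed, an operator equivalent to $L_0$ has principal symbol $S_1\operatorname{diag}(p_1,p_2)S_2$, where the quadratic forms $p_1,p_2$ are linearly independent at each point. This symbol is diagonal only if $S_1,S_2$ are both diagonal or both antidiagonal, and then the operator is decoupled. But the first equation above contains the term $-(\sigma_1+\sigma_2)\nabla\beta\cdot\nabla u_2$.

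Potentials of Dirac-type systems associated with one metric are determined up to gauge \cite{AGTU}. For two complex structures we have the following.

\begin{theorem}\label{T3}
Let $K$ be as in Theorem \ref{T1}. There is an elliptic system $\mathcal D=\operatorname{diag}(Z_2,Z_1)$, with smooth and nowhere proportional vector fields $Z_1,Z_2$, such that every polynomial $2\times2$ matrix on $K$ extends to a matrix $Q\in C_0^\infty(\Omega)$ with $\mathcal C(\mathcal D+Q)=\mathcal C(\mathcal D)$.
\end{theorem}

The examples behind these theorems are explicit and special. Nevertheless, uniqueness cannot be restored by assuming that the principal part is generic. For $|\mu|<1$, let $\sigma_\mu$ be the conductivity of determinant one whose isothermal coordinates solve $\db w=\mu\dz w$. Let $\mathcal M$ be the set of pairs $(\mu_1,\mu_2)\in C^\infty(\overline\Omega)^2$ with $|\mu_j|<1$ and $\mu_1\ne\mu_2$ at every point.

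\begin{theorem}\label{T4}
For each integer $k\ge2$ there is a nonempty open set $\mathcal U\subset\mathcal M$ such that the following hold whenever $(\mu_1,\mu_2)\in\mathcal U$.

{\rm (a)} There are a smooth operator $P$ with the principal symbol of $(\db-\mu_1\dz)(\db-\mu_2\dz)$ and an infinite-dimensional space of $q\in C_0^k(\Omega)$ for which $\mathcal C(P+q)=\mathcal C(P)$.

{\rm (b)} For $\sigma_j=\sigma_{\mu_j}$ there is an infinite-dimensional space of real $\beta\in C_0^k(\Omega)$ for which $\mathcal C(L_\beta)=\mathcal C(L_0)$.
\end{theorem}

The counterexamples to Calder\'on's problem in \cite{GLU} use degenerate coefficients, and those in \cite{DKN,O2} use rough coefficients in dimension at least three. Ours are uniformly elliptic and have the unique continuation property.

We do not settle the case of properly elliptic scalar operators with complex principal part. Our construction cannot produce examples in that class; see the remark after Definition \ref{D}.

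All four theorems come from one geometric configuration: a nested family of subdomains, on each of which the two complex structures are conformally equivalent by a map fixing the boundary. The graphs of these maps are holomorphic curves with boundary on a totally real surface in $\C^2$. That a totally real disc can bound a holomorphic curve is Wermer's discovery \cite{HW}, and formula \eqref{zeta} below is modeled on his example. In our explicit example one layer cancels another. This resembles cloaking by complementary media \cite{LCZC,Ng}, where the cancellation requires coefficients that change sign.

Section 2 shows that such a family of subdomains produces invisible coefficients. In Section 3 we write down a family of annuli and prove Theorems \ref{T1}--\ref{T3}. In Section 4 we construct a family of triply connected domains that is stable under perturbation, which proves Theorem \ref{T4}. The Appendix solves a Riemann--Hilbert problem used there.

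\section{Matching families}

\noindent{\bf Notations.} We call $(w_1,w_2)$ an \emph{admissible pair} if $w_1,w_2$ are smooth orientation preserving embeddings of $\overline\Omega$ into $\C$ and $dw_1\wedge dw_2$ never vanishes. The functions $\mu_j=\db w_j/\dz w_j$ then form an element of $\mathcal M$. Define vector fields $Z_1,Z_2$ by
$$
du=Z_1u\,dw_1+Z_2u\,dw_2 .
$$
They commute. The field $Z_2$ is a nonvanishing multiple of $\db-\mu_1\dz$, and its null solutions are the holomorphic functions of $w_1$. The same holds with the indices exchanged. Hence $Z_1Z_2$ is elliptic with simple characteristics. In a disc $B\subset\Omega$ its null solutions are
\begin{equation}\label{free}
u=g_1(w_1)+g_2(w_2),\qquad g_j\text{ holomorphic in }w_j(B).
\end{equation}

\begin{definition}\label{D}
A \emph{matching family} for $(w_1,w_2)$ consists of domains $A_t$ and maps $\phi_t$, $0\le t\le1$, with the following properties.

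A) The set $\overline{A_0}$ lies in an open disc $B\subset\Omega$, and $\overline{A_t}\subset A_s$ for $s<t$. On $S=\overline{A_0}\setminus A_1$ there is a $C^2$ function $\theta:S\to[0,1]$ with $d\theta\ne0$ and $\partial A_t=\{\theta=t\}$.

B) The map $\phi_t:w_1(\overline{A_t})\to w_2(\overline{A_t})$ is a diffeomorphism, holomorphic in the interior. The function $\phi(\xi,t)=\phi_t(\xi)$ is of class $C^2$, and
\begin{equation}\label{match}
\phi_t\circ w_1=w_2\quad\text{on }\partial A_t .
\end{equation}

C) The map $\psi=w_2^{-1}\circ\phi_1\circ w_1$ of $\overline{A_1}$ to itself is homotopic to the identity relative to $\partial A_1$.
\end{definition}

Condition C) holds if $\psi$ moves points by less than the width of a tubular neighborhood of $\partial A_1$. One takes the straight line homotopy and retracts it onto $\overline{A_1}$.

{\bf Remark.} For a properly elliptic operator, $w_2\circ w_1^{-1}$ reverses orientation. Then \eqref{match} would give a holomorphic function with negative winding number, which is impossible.

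Fix a matching family and set
$$
Y_j=\{(\xi,t):0\le t\le1,\ \xi\in w_j(\overline{A_t})\}.
$$
Let $\mathcal H_j$ be the space of $C^1$ functions on $Y_j$ that are holomorphic in $\xi$ in the interior. For $c\in\mathcal H_1$ put
$$
c^\sharp=c(w_1,\theta)\ \text{ on }S,\qquad c^\sharp=0\ \text{ on }\Omega\setminus S .
$$
We write $\phi'=\partial_\xi\phi$ and $\dot\phi=\partial_t\phi$. Both belong to $\mathcal H_1$, and $\phi'\neq0$.

\begin{proposition}\label{P1}
Let $c_{jl}\in\mathcal H_1$ for $j,l=1,2$. Let $G_j\in C^1(w_j(\overline{A_0}))$ be holomorphic in the interior. There exist $F_j\in\mathcal H_j$ with $F_j(\cdot,0)=G_j$ such that the functions $f_j=F_j(w_j,\theta)$ satisfy
\begin{equation}\label{sys}
df_j\wedge dw_j=(c_{j1}^\sharp f_1+c_{j2}^\sharp f_2)\,d\theta\wedge dw_j\quad\text{on }S,\quad j=1,2.
\end{equation}
\end{proposition}

\begin{proof}
For $(\xi,t)\in Y_1$ and $(\eta,t)\in Y_2$ consider the equations
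\begin{align*}
F_1(\xi,t)&=G_1(\xi)+\int_0^t\big[c_{11}(\xi,s)F_1(\xi,s)+c_{12}(\xi,s)F_2(\phi_s(\xi),s)\big]ds,\\
F_2(\eta,t)&=G_2(\eta)+\int_0^t\big[c_{21}(\xi_s,s)F_1(\xi_s,s)+c_{22}(\xi_s,s)F_2(\eta,s)\big]ds,
\end{align*}
where $\xi_s=\phi_s^{-1}(\eta)$. The integrands are defined because $\overline{A_t}\subset\overline{A_s}$ for $s\le t$. Write these equations as $F=G+VF$.

Let $\|F\|_t$ be the sum of the suprema of $|F_j(\cdot,t)|$ and $|\partial_\xi F_j(\cdot,t)|$, $j=1,2$. The operator $V$ preserves holomorphy in the first variable, and
$$
\|VF\|_t\le C\int_0^t\|F\|_s\,ds .
$$
Therefore $\|V^nG\|_t\le C^n\|G\|_0/n!$, and $F=\sum_{n\ge0}V^nG$ is a solution with $F_j$ and $\partial_\xi F_j$ continuous on $Y_j$. The equations show that $\partial_tF_j$ is continuous too, so $F_j\in\mathcal H_j$.

By the chain rule,
$$
df_j\wedge dw_j=(\partial_tF_j)(w_j,\theta)\,d\theta\wedge dw_j .
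$$
At a point of $S$ where $\theta=t$, condition \eqref{match} gives $F_2(\phi_t(w_1),t)=f_2$ and $F_1(\phi_t^{-1}(w_2),t)=f_1$. Differentiating the integral equations in $t$ now yields \eqref{sys}.
\end{proof}

On $S$ we have $w_2=\phi(w_1,\theta)$, so $dw_2=\phi'\,dw_1+\dot\phi\,d\theta$. Consequently, for any function $f$,
$$
df\wedge dw_1=\dot\phi\,(Z_2f)\,d\theta\wedge dw_1,\qquad
df\wedge dw_2=-\frac{\dot\phi}{\phi'}\,(Z_1f)\,d\theta\wedge dw_2 .
$$
The forms multiplying $Z_2f$ and $Z_1f$ equal $\mp dw_1\wedge dw_2$ and do not vanish. Let $Q$ be a matrix with entries in $\mathcal H_1$, and choose
\begin{equation}\label{choice}
c_{1l}=-\dot\phi\,Q_{1l},\qquad c_{2l}=(\dot\phi/\phi')\,Q_{2l}.
\end{equation}
Then \eqref{sys} is equivalent to $(\mathcal D+Q^\sharp)f=0$ on $S$, where $\mathcal D=\operatorname{diag}(Z_2,Z_1)$.

\begin{proposition}\label{P2}
If $c\in\mathcal H_1$ and $q=c^\sharp$, then $\mathcal C(Z_1Z_2+q)=\mathcal C(Z_1Z_2)$.
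\end{proposition}

\begin{proof}
Let $Z_1Z_2u_0=0$ in $\Omega$, and write $u_0$ in the form \eqref{free} in $B$. We construct a solution of $(Z_1Z_2+q)u=0$ which equals $u_0$ outside $A_0$. The equation is equivalent to
\begin{equation}\label{uv}
Z_2u=v,\qquad Z_1v=-qu .
\end{equation}

Outside $A_0$ set $(u,v)=(u_0,Z_2u_0)$. On $S$ set $(u,v)=(f_1,f_2)$, where $f$ is given by Proposition \ref{P1} and \eqref{choice} with
$$
Q=\begin{pmatrix}0&-1\\ c&0\end{pmatrix},\qquad G_1=g_1+g_2\circ\phi_0,\qquad G_2=g_2' .
$$
Then \eqref{uv} holds on $S$. By \eqref{match} the two definitions agree on $\partial A_0$.

On $\overline{A_1}$ consider the closed form $\omega=F_2(w_2,1)\,dw_2$. Let $h(x)$ be its integral from $\psi(x)$ to $x$ along the homotopy in C). Then $h=0$ on $\partial A_1$, and
$$
dh=\omega-\psi^*\omega=F_2(w_2,1)\,dw_2-F_2(\phi_1(w_1),1)\,\phi_1'(w_1)\,dw_1 .
$$
Set $u=F_1(w_1,1)+h$ and $v=F_2(w_2,1)$ on $\overline{A_1}$. Then $Z_2u=v$ and $Z_1v=0$ there, and $(u,v)=(f_1,f_2)$ on $\partial A_1$.

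The pair $(u,v)$ is continuous and piecewise $C^1$ in $\Omega$, so \eqref{uv} holds in the sense of distributions. By elliptic regularity $u\in H^2_{loc}(\Omega)$. This proves $\mathcal C(Z_1Z_2)\subset\mathcal C(Z_1Z_2+q)$.

Conversely, let $u\in H^2(\Omega)$ solve $(Z_1Z_2+q)u=0$. Choose a circle $\Gamma\subset B$ enclosing $\overline{A_0}$. If $U$ is a second solution, then
$$
d\big(U\,Z_1u\,dw_1+u\,Z_2U\,dw_2\big)=(u\,Z_1Z_2U-U\,Z_1Z_2u)\,dw_1\wedge dw_2=0 .
$$
By the first part, for each $n\ge0$ we may take $U$ equal to $w_1^n$ outside $A_0$. Stokes' theorem gives
$$
\int_\Gamma w_1^n\,Z_1u\,dw_1=0,\qquad n=0,1,2,\dots
$$
Near $\Gamma$ the function $Z_1u$ is holomorphic in $w_1$. The identities above say that its Cauchy integral vanishes outside $w_1(\Gamma)$, so it extends holomorphically to the inside. By symmetry $Z_2u$ extends inside $\Gamma$ as a holomorphic function of $w_2$.

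Taking primitives, we find a function of the form \eqref{free} inside $\Gamma$ that agrees with $u$ near $\Gamma$. Replacing $u$ by this function inside $\Gamma$ gives a null solution of $Z_1Z_2$ with the same Cauchy data.
\end{proof}

\begin{proposition}\label{P3}
If $Q$ is a $2\times2$ matrix with entries in $\mathcal H_1$, then $\mathcal C(\mathcal D+Q^\sharp)=\mathcal C(\mathcal D)$.
\end{proposition}

\begin{proof}
A null solution of $\mathcal D$ has components $G_j(w_j)$ with $G_j$ holomorphic. Keep it outside $A_0$. With $F_j$ from Proposition \ref{P1} and \eqref{choice}, use $F_j(w_j,\theta)$ on $S$ and $F_j(w_j,1)$ in $A_1$. The result is a continuous, piecewise $C^1$ null solution of $\mathcal D+Q^\sharp$. This gives one inclusion.

Conversely, if $(\mathcal D+Q^\sharp)f=0$ and $(\mathcal D-(Q^\sharp)^T)g=0$, then the form $f_1g_1\,dw_1-f_2g_2\,dw_2$ is closed. By the first part, applied to $-Q^T$, we may take $g=(w_1^n,0)$ or $g=(0,w_2^n)$ outside $A_0$. Hence $\int_\Gamma w_j^nf_j\,dw_j=0$ for all $n\geq 0$. As before, $f_j$ extends inside $\Gamma$ as a holomorphic function of $w_j$.
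\end{proof}

\begin{proposition}\label{P4}
Let $\sigma_j=\sigma_{\mu_j}$, let $b\in C_0^\infty(0,1)$ be real, and let $\beta=b(\theta)$ on $S$ and $\beta=0$ elsewhere. Then $\mathcal C(L_\beta)=\mathcal C(L_0)$.
\end{proposition}

\begin{proof}
Put
$$
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad d_\beta u=du+Ju\,d\beta=e^{-\beta J}d(e^{\beta J}u).
$$
Let $*_j$ be the Hodge star on one-forms in the coordinate $w_j$. The bilinear form of \eqref{energy} is
$$
\mathcal E(\varphi,u)=\sum_{j=1}^2\int_\Omega(d_\beta\varphi)_j\wedge *_j(d_\beta u)_j .
$$
Since $\mathcal E(u,u)$ is comparable to $\int_\Omega|\nabla(e^{\beta J}u)|^2dx$, the Dirichlet problems for $L_\beta$ and $L_0$ are uniquely solvable. It therefore suffices to show that every real solution of $L_0u^0=0$ agrees outside $A_0$ with a weak solution of $L_\beta u=0$.

In $B$ write $u^0_j=\Re G_j(w_j)$ with $G_j$ holomorphic. Apply Proposition \ref{P1} with $(c_{jl})=-b'(t)J$. Define $f_j$ to be $G_j(w_j)$ in $B\setminus A_0$, $F_j(w_j,\theta)$ on $S$, and $F_j(w_j,1)$ in $A_1$. Then $f$ is locally Lipschitz in $B$, and $(d_\beta f)_j\wedge dw_j=0$ almost everywhere.

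Thus $(d_\beta f)_j$ is a multiple of $dw_j$. Writing $f=u+iv$ with $u,v$ real, we obtain $*_j(d_\beta u)_j=(d_\beta v)_j$. Since $e^{\beta J}$ is orthogonal, every test function $\varphi$ supported in $B$ satisfies
$$
\mathcal E(\varphi,u)=\sum_{j=1}^2\int_B d(e^{\beta J}\varphi)_j\wedge d(e^{\beta J}v)_j=0 .
$$
So $L_\beta u=0$ in $B$, and $u=u^0$ in $B\setminus A_0$. We extend $u$ by $u^0$.
\end{proof}

\section{Proof of Theorems \ref{T1}, \ref{T2} and \ref{T3}}

In this section $\mu_1\ne\mu_2$ are constants and $m=\max(|\mu_1|,|\mu_2|)<1$. Choose a smooth curve $\gamma:[0,\infty)\to\C$ with $\gamma'\neq0$ and
$$
\gamma(s)=s\ \text{ on }[0,2]\cup[5,\infty),\qquad \gamma(s)=5-s\ \text{ on }[3,4].
$$
It runs along the segment $[1,2]$, turns around through a loop in $\C$, and runs back along the same segment before going on.

Fix $\delta>0$ with $m(1+2\delta)<1$. For small $\epsilon>0$ let $\chi$ be a smooth function with $0\le\chi'\le\delta$, equal to $\log\epsilon$ on $(-\infty,\log6]$ and to $0$ near $+\infty$. Set
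\begin{equation}\label{zeta}
\tau(s)=\gamma(s)e^{\chi(\log s)},\qquad \zeta(z)=\frac{\tau(|z|^2)}{z},\qquad w_j=z+\mu_j\zeta .
\end{equation}
Then $\zeta=\epsilon\overline z$ for $|z|^2\le2$, and $\zeta=\overline z$ for $|z|\geq R/2$, where $R$ is large. With $s=|z|^2$ we have
$$
\db\zeta=\tau'(s),\qquad \dz\zeta=\Big(\tau'(s)-\frac{\tau(s)}s\Big)\frac{\overline z}{z}.
$$
For $s\le 5$ we have $\tau'=\epsilon\gamma'\neq0$, and both derivatives of $\zeta$ are $O(\epsilon)$. For $s\ge5$ we have $\tau'=e^\chi(1+\chi')$ and $\tau'-\tau/s=e^\chi\chi'$. So, for small $\epsilon$,
$$
\db\zeta\ne0,\qquad m\big(|\db\zeta|+|\dz\zeta|\big)<1\qquad\text{in }\C .
$$

The second inequality shows that $w_j$ has positive Jacobian. It equals the linear map $w_j^0=z+\mu_j\overline z$ for $|z|\ge R/2$. It is therefore proper, hence a diffeomorphism of $\C$, and it maps the disc $B=\{|z|<R\}$ onto $w^0_j(B)$. Moreover
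$$
dw_1\wedge dw_2=(\mu_2-\mu_1)\,\db\zeta\,dz\wedge d\overline z\ne0 .
$$
After translating and dilating $\Omega$ we may assume $\overline B\subset\Omega$. Then $(w_1,w_2)$ is an admissible pair.

\begin{proposition}\label{P5}
For small $\epsilon$, the annuli $A_t=\{1+t<|z|^2<4-t\}$ carry a matching family with $\theta$ and $\phi$ smooth.
\end{proposition}

\begin{proof}
The set $S$ consists of the two rings $1\le|z|^2\le2$ and $3\le|z|^2\le4$. Condition A) holds with $\theta=\gamma(|z|^2)-1$.

On both boundary circles of $A_t$ we have $\tau=\epsilon(1+t)$. Hence $w_j$ agrees on $\partial A_t$ with the Joukowski map
$$
W_{j,t}(z)=z+\frac{\epsilon\mu_j(1+t)}{z}.
$$
This map is holomorphic and injective near $\{|z|\ge1\}$ when $2\epsilon<1$. Two embeddings of $\overline{A_t}$ with the same boundary values have the same image. Thus $\phi_t=W_{2,t}\circ W_{1,t}^{-1}$ satisfies B). Finally, $\psi$ moves points by $O(\epsilon)$, which gives C).
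\end{proof}

{\bf Proof of Theorem \ref{T1}.} Let $P=-(\mu_1-\mu_2)^2Z_1Z_2$. Where $w_j=w_j^0$ we have
$$
Z_1=\frac{\db-\mu_2\dz}{\mu_1-\mu_2},\qquad Z_2=\frac{\db-\mu_1\dz}{\mu_2-\mu_1},
$$
so $P=P_0$ for $|z|\ge R/2$. The null solutions of $P$ and of $P_0$ in $B$ are given by \eqref{free} with the same functions $g_j$, because $w_j(B)=w_j^0(B)$. Hence $\mathcal C(P)=\mathcal C(P_0)$.

Let $\mathcal Q$ be the space of all $c^\sharp$ with $c\in\mathcal H_1$ smooth and vanishing for $t$ near $0$ and $1$. By Proposition \ref{P2}, $\mathcal C(P+q)=\mathcal C(P)$ for $q\in\mathcal Q$. The space $\mathcal Q$ contains the real functions $b(\theta)$ with $b\in C_0^\infty(0,1)$.

Let $p(z,\overline z)$ be a polynomial. Take $b=1$ on $[\frac14,\frac34]$ and define $c$ by
\begin{equation}\label{poly}
c\big(W_{1,t}(z),t\big)=b(t)\,p\Big(z,\frac{1+t}{z}\Big),\qquad z\in\overline{A_t}.
\end{equation}
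On the inner ring of $S$ we have $(1+\theta)/z=\overline z$. Therefore $c^\sharp=p$ in the ring $\mathcal R=\{\frac54<|z|^2<\frac74\}$. In $\mathcal R$ the maps $w_j$ are linear, so $P$ has constant coefficients there.

It remains to move $K$ into $\mathcal R$. Choose an affine map $z\mapsto z_*+rz$, $r>0$, that does so. By the disc theorem \cite{Pa}, any two orientation preserving embeddings of a closed disc into $\Omega$ differ by a compactly supported diffeomorphism of $\Omega$. So the affine map extends from $K$ to such a diffeomorphism. Pulling back $P$ and $\mathcal Q$ by it preserves the Cauchy data and completes the proof. $\square$

{\bf Proof of Theorem \ref{T2}.} Choose the constants $\mu_j$ so that $\sigma_j^0=\sigma_{\mu_j}$. Let $\sigma_j$ be the conductivity of determinant one with isothermal coordinate $w_j$. Since $dw_1\wedge dw_2\neq0$, we have $\sigma_1\neq\sigma_2$ at every point. Each $\sigma_j$ is the pullback of $\sigma_j^0$ by the compactly supported diffeomorphism $(w_j^0)^{-1}\circ w_j$, so it has the same Cauchy data. Proposition \ref{P4} gives the rest. $\square$

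{\bf Proof of Theorem \ref{T3}.} Use \eqref{poly} for each matrix entry, apply Proposition \ref{P3}, and pull back by the diffeomorphism used for Theorem \ref{T1}. $\square$

\section{Proof of Theorem \ref{T4}}

It suffices to find an open set of pairs $(\mu_1,\mu_2)$ that come from admissible pairs with a matching family for which $\theta\in C^k$. Then (b) is Proposition \ref{P4}. For (a) we apply Proposition \ref{P2} to $c=b(t)$ and multiply the equation by the nonvanishing function that normalizes the principal symbol. The proof has three steps.

{\it Step 1. A triply connected domain.} On the Riemann sphere consider the form
$$
\alpha=a(z)\,dz,\qquad a(z)=\frac1z+\frac{i}{z-1}.
$$
It has simple poles at $0,1,\infty$ with residues $r_1=1$, $r_2=i$, $r_3=-1-i$, and one simple zero $z_0$. Near the $j$th pole, $\xi=\exp(r_j^{-1}\int\alpha)$ is a coordinate in which $\alpha=r_j\,d\xi/\xi$.

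Remove a small closed disc $\{|\xi|\le\rho\}$ about each pole. What remains is a bounded domain $A\ni z_0$ with smooth boundary curves $\Gamma_1,\Gamma_2,\Gamma_3$. Let $\nu$ now denote the exterior unit normal of $A$, regarded as a complex number. Then
\begin{equation}\label{arg}
a\nu\in r_j\R\setminus\{0\}\quad\text{on }\Gamma_j .
\end{equation}
After translating and dilating $\Omega$, we may assume that $\overline A$ lies in an open disc contained in $\Omega$. Let $B'$ be an open disc containing $\overline\Omega$.

{\it Step 2. A reference pair.} Let $d$ be the signed distance to $\partial A$, positive outside $A$. Near $\partial A$ put $f_*=d\cdot a$. On $\partial A$ we have
\begin{equation}\label{fstar}
f_*=0,\qquad \partial_\nu f_*=a,\qquad \db f_*=\tfrac12a\nu .
\end{equation}
By \eqref{arg}, $\db f_*$ has a continuous logarithm near $\partial A$. It therefore extends to a continuous nowhere vanishing function on $\C$.

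We use Gromov's relative $h$-principle for open ample relations of first order (\cite[Section 2.4]{Gr}, \cite[Chapter 18]{EM}). It states that a formal solution which is a true solution near a closed set can be replaced by a true smooth solution that is unchanged near that set. The relation $\db f\neq0$ is open. It is ample because, once the derivative in one direction is fixed, the derivative in a transverse direction may be any complex number but one. Hence $f_*$ extends from a neighborhood of $\partial A$ to a smooth function on $\C$ with $\db f_*\ne0$.

Fix $\epsilon>0$ so small that
$$
w_1^*=z,\qquad w_2^*=z+\epsilon f_*
$$
are orientation preserving embeddings of $\overline{B'}$, and that $\epsilon\sup_{B'}|f_*|$ is much smaller than the width of a tubular neighborhood of $\partial A$. This is an admissible pair. Let $\mu_1^*,\mu_2^*$ be its Beltrami coefficients.

Let $(\mu_1,\mu_2)$ be close to $(\mu_1^*,\mu_2^*)$ in $C^\infty(\overline\Omega)^2$. Extend $\mu_j-\mu_j^*$ to $\overline{B'}$ by a continuous linear extension operator. The Cauchy transform in the variable $w_j^*$ gives a bounded right inverse
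$$
T_j:C^{k+4+1/2}(\overline{B'})\to C^{k+5+1/2}(\overline{B'})
$$
of $\db-\mu_j^*\dz$; see \cite[Chapter I]{V}. We solve
$$
w_j=w_j^*+T_j\big((\mu_j-\mu_j^*)\dz w_j\big)
$$
by a Neumann series. Then $\db w_j=\mu_j\dz w_j$, the function $w_j$ is smooth in $B'$, and it is close to $w_j^*$ in $C^{k+5}$. Thus $(w_1,w_2)$ is admissible. On a fixed neighborhood of $\overline A$ we can write
$$
w_2\circ w_1^{-1}=z+\epsilon f,
$$
where $f$ is smooth and close to $f_*$ in $C^{k+4}$.

{\it Step 3. The implicit function theorem.} Put $l=k+\frac32$. For a real function $\lambda\in C^l(\partial A)$, let $\Xi_\lambda$ be the sum of $z$ and the harmonic extension of $\lambda\nu$ to $A$. For small $\lambda$, for $H\in C^l(\overline A)$, and for $f$ near $f_*$ in $C^{k+4}$, define
$$
\mathcal F(\lambda,H,f)=\Big(\db H\,\dz\Xi_\lambda-\dz H\,\db\Xi_\lambda,\ \ (H-f\circ\Xi_\lambda)|_{\partial A}\Big).
$$
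This is a $C^1$ map into $C^{l-1}(\overline A)\times C^l(\partial A)$. It is smooth in $(\lambda,H)$ when $f$ is smooth. The equation $\mathcal F=0$ says that $H\circ\Xi_\lambda^{-1}$ is holomorphic in $\Xi_\lambda(A)$ and equals $f$ on the boundary.

By \eqref{fstar}, $\mathcal F(0,0,f_*)=0$, and the derivative with respect to $(\lambda,H)$ at that point is
$$
(\lambda,H)\mapsto\big(\db H,\ H|_{\partial A}-a\lambda\big).
$$
The equation $H-a\lambda=g$ on $\partial A$ has a real solution $\lambda$ exactly when $\Im(H/a)=\Im(g/a)$. By Proposition \ref{PA} in the Appendix, the derivative is onto, and its kernel is spanned by $e=(-1,-a)$.

The implicit function theorem now gives solutions
$$
(\lambda_t,H_t)=te+y(t,f)
$$
of $\mathcal F=0$. Here $y$ is a $C^1$ map into a closed complement of $\R e$, with $y(0,f_*)=\partial_ty(0,f_*)=0$, and it is smooth in $t$ when $f$ is smooth. For a small $t_0>0$ and $f$ near $f_*$, the pairs $(\lambda_t,H_t)$ are small and $\partial_t\lambda_t<0$ on $\partial A$ for $0\le t\le t_0$. Set
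$$
A_t=w_1^{-1}\big(\Xi_{\lambda_t}(A)\big),\qquad \phi_t=\mathrm{id}+\epsilon H_t\circ\Xi_{\lambda_t}^{-1}.
$$

The boundary of $w_1(A_t)$ is the normal graph of $\lambda_t$ over $\partial A$, and it moves inward with nonzero speed. So A) holds with $\theta\in C^{k+1}$, once $[0,t_0]$ is rescaled to $[0,1]$.

The map $\phi_t$ is holomorphic, jointly of class $C^{k+1}$, and $C^1$-close to the identity. On the boundary it equals $z+\epsilon f=w_2\circ w_1^{-1}$. This gives B).

Condition C) follows from the choice of $\epsilon$, since $A_t$ is $C^2$-close to $A$. Thus every pair near $(\mu_1^*,\mu_2^*)$ has a matching family, and the theorem is proved. $\square$

\section{Appendix. A Riemann--Hilbert problem}

Let $A$, $a$, $z_0$ and $l$ be as in Section 4.

\begin{proposition}\label{PA}
For every $F\in C^{l-1}(\overline A)$ and every real $g\in C^l(\partial A)$ there exists $H\in C^l(\overline A)$ with
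$$
\db H=F\ \text{ in }A,\qquad \Im(H/a)=g\ \text{ on }\partial A .
$$
It is unique up to adding a real multiple of $a$.
\end{proposition}

\begin{proof}
Suppose first that $F=0$ and $g=0$. By \eqref{arg}, the restriction of $H\,dz$ to $\Gamma_j$ is $ir_j$ times a real form. Hence
$$
\int_{\Gamma_j}H\,dz=s_j\int_{\Gamma_j}\alpha\qquad\text{with } s_j\in\R.
$$
Cauchy's theorem gives $\sum_j s_jr_j=0$, that is, $s_1=s_2=s_3$. After subtracting $s_1a$ we may assume that $H$ has a primitive $W$ in $A$.

The function $W$ maps each $\Gamma_j$ into a straight line. So $W(\partial A)$ has winding number zero about every point off these three lines. By the argument principle, $W(A)$ lies in the union of the lines. Therefore $W$ is constant and $H=0$. This proves the uniqueness statement.

For existence, subtracting the Cauchy transform of $F$ reduces us to $F=0$. For $\kappa\in\C$, let $h_\kappa\in C^l(\overline A)$ be the harmonic function with boundary values $g-\Im\frac{\kappa}{z-z_0}$. If $h_\kappa=\Im G$ for a holomorphic function $G$, then
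$$
H=a\Big(G+\frac{\kappa}{z-z_0}\Big)
$$
is holomorphic, because $a(z_0)=0$, and it solves the problem.

The function $G$ exists exactly when two real periods of $*dh_\kappa$ vanish. This is a system of two real linear equations for $\kappa\in\R^2$. When $g=0$, the first part shows that $H/a$ is constant, so $\kappa=0$ is the only solution. The system is therefore solvable for every $g$.
\end{proof}

\end{document}
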